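# Low-energy excitations of the orthogonal-dimer chain with the Dzyaloshinski–Moriya interaction to all orders in the inter-dimer coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy and the six triplet dispersions of the orthogonal-dimer chain are obtained to second order in the Dzyaloshinski–Moriya (DM) interaction $D$, exactly in the ratio $J'/J$ of the exchange couplings. The expansion in $D$ is proved to converge uniformly in the system size throughout the dimer phase, apart from isolated level crossings. The result contains the known third-order theory and corrects it. At $J'/J=2/3$ a triplet with magnetization $M=0$ resonates with a singlet bound state. Under strong frustration this branch is therefore more dispersive than its $M=\pm1$ partners, the reverse of the weak-coupling behavior.

## 1. Introduction

The spin-gap compound SrCu$_2$(BO$_3$)$_2$ [1] realizes the Shastry–Sutherland model [2,3], in which orthogonal dimers form an exact singlet-product ground state and triplets can hardly move. The triplet dispersion is consequently governed by the weak DM interaction [4]. This has been examined by perturbation theory and diagonalization [5], bond operators [6] and linked-cluster methods [7]. The DM interaction also hybridizes triplets with singlet bound states [8]. The difficulty is that $J'/J$ is large even though $D/J$ is small.

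The one-dimensional version of the model has local conserved quantities at $D=0$ [9]. Its triplets are then strictly localized, and numerically its dimer phase extends to $J'/J=0.819$ [10]. Sasaoka and Ishii [11] added the DM interaction and expanded the energies to third order in $J'/J$ and $D/J$ jointly. They concluded that the $M=\pm1$ branches acquire more curvature than the $M=0$ branches. We know of no later analytic result for these dispersions.

In this paper we remove the assumption that $J'/J$ is small. The main results are Eqs. (11), (14) and (16), which are exact in $J'/J$ and have errors $O(D^4)$ per cell or per excitation, uniformly in the length of the chain. The convergence proof adapts the method of Kirkwood and Thomas [12,13] in the form given by Yarotsky [14]. That work perturbs non-interacting sites, whereas our unperturbed dimers are strongly coupled.

## 2. Model

Vertical dimers are labeled by $j=1,\dots,N$ and horizontal dimers by $j+\frac12$, with periodic boundary conditions. Put $\mathbf L_j=\mathbf S_{j-\frac12,2}$ and $\mathbf R_j=\mathbf S_{j+\frac12,1}$. The spin-1/2 Hamiltonian of Ref. [11] is

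$$
\mathcal H=J\sum_{\text{dimers }i}\mathbf S_{i,1}\cdot\mathbf S_{i,2}+J'V+DW ,\tag{1}
$$

where $V=\sum_jV_j$, $W=\sum_jW_j$ and

$$
V_j=(\mathbf S_{j,1}+\mathbf S_{j,2})\cdot(\mathbf L_j+\mathbf R_j),\qquad
W_j=\hat z\cdot[(\mathbf R_j-\mathbf L_j)\times(\mathbf S_{j,1}-\mathbf S_{j,2})].
$$

Let $J>0$, $x=J'/J\ge0$ and $d=D/J$. Let $n_i$ project on the triplet of dimer $i$, and put $\mathcal N=\sum_in_i$. We work with

$$
H=\mathcal H/J+\tfrac32N=H_0+dW,\qquad H_0=\mathcal N+xV .
$$

The singlet product $\Omega$ satisfies $H_0\Omega=0$.

Three operations preserve $H_0$ and reverse $W$: the parity $\mathcal C$ of the number of vertical triplets, the mirror $\mathcal I$ that reverses the chain (normalized so that $\mathcal I\Omega=\Omega$), and the spin rotation by $\pi$ about $\hat x$. Hence the spectrum at given wave number $k$ and magnetization $M$ is even in $d$, and $M=\pm1$ are degenerate. We use a real unit polarization $\mathbf e$, with $\mathbf e=\hat z$ for $M=0$ and $\mathbf e\perp\hat z$ for $M=\pm1$.

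We call the dimers $j-\frac12,\,j,\,j+\frac12$ *block* $j$, and set $\boldsymbol\sigma=2\mathbf L_j$, $\boldsymbol\tau=2\mathbf R_j$. Every state of its two horizontal dimers is a polynomial $O(\boldsymbol\sigma,\boldsymbol\tau)$ applied to two singlets. The monomials $1,\sigma^\alpha,\tau^\beta,\sigma^\alpha\tau^\beta$ are orthonormal, and their degree counts triplets. A state of the block is a scalar $O$ if the vertical dimer is a singlet, and a vector $\mathbf O$ if it is a triplet. In this notation $V_jO=0$ and

$$
V_j\mathbf O=\tfrac i2(\boldsymbol\sigma+\boldsymbol\tau)\times\mathbf O,\quad
W_jO=\tfrac12[\hat z\times(\boldsymbol\tau-\boldsymbol\sigma)]\,O,\quad
W_j\mathbf O=\tfrac12[\hat z\times(\boldsymbol\tau-\boldsymbol\sigma)]\cdot\mathbf O.\tag{2}
$$

All matrix elements below follow from Eq. (2) and the Pauli algebra.

## 3. Ground state and low-energy excitations

We take the whole of $H_0$ as the unperturbed Hamiltonian. We first describe its levels and show that the expansion in $d$ converges. We then compute the energies.

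**Levels at $D=0$.** Each vertical $n_j$ is conserved. A maximal run of vertical triplets, together with the adjacent horizontal dimers, decouples from the rest of the chain [9]. A run of length one has the 48-dimensional Hamiltonian

$$
h(x)=1+n_{j-\frac12}+n_{j+\frac12}+xV_j .
$$

We reduce it by the spin $S$ and the parity under $\boldsymbol\sigma\leftrightarrow\boldsymbol\tau$. Write

$$
\mathbf a_0=i(\boldsymbol\sigma+\boldsymbol\tau),\quad \mathbf a_1=i(\boldsymbol\tau-\boldsymbol\sigma),\quad \mathbf a_2=\boldsymbol\tau\times\boldsymbol\sigma,\quad Y\mathbf e=\boldsymbol\sigma(\boldsymbol\tau\cdot\mathbf e)+\boldsymbol\tau(\boldsymbol\sigma\cdot\mathbf e).
$$

The even states with $S=1$ are $\mathbf e$, $\mathbf p=\mathbf a_0\times\mathbf e$, $\mathbf q=2(\boldsymbol\sigma\cdot\boldsymbol\tau)\mathbf e-Y\mathbf e$ and $\mathbf r=(\boldsymbol\sigma\cdot\boldsymbol\tau)\mathbf e+Y\mathbf e$. They are orthogonal, with squared norms $1,4,12,15$, and

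$$
V\mathbf e=\tfrac12\mathbf p,\quad V\mathbf p=2\mathbf e-\tfrac12\mathbf p+\tfrac12\mathbf q,\quad V\mathbf q=\tfrac32\mathbf p-\tfrac56\mathbf q+\tfrac23\mathbf r,\quad V\mathbf r=\tfrac56\mathbf q-\tfrac23\mathbf r.\tag{3}
$$

The even singlet $\mathbf a_0$ has energy $2-x$, and the even $S=3$ multiplet has energy $3+x$.

The even states with $S=2$ are $\mathbf f_1=\Gamma\mathbf a_0$ and $\mathbf f_2=-\frac12(\mathbf e'\times Y\mathbf e+\mathbf e\times Y\mathbf e')$, where $\Gamma$ is the traceless symmetric part of $\mathbf e\mathbf e'^T$. Their squared norms are $2\,{\rm tr}\,\Gamma^2$ and $6\,{\rm tr}\,\Gamma^2$, and

$$
V\mathbf f_1=\tfrac12(\mathbf f_1-\mathbf f_2),\qquad V\mathbf f_2=-\tfrac12(3\mathbf f_1+\mathbf f_2).\tag{4}
$$

The odd states are $\Gamma\mathbf a_1$ and $\Gamma\mathbf a_2$, each of squared norm $2\,{\rm tr}\,\Gamma^\dagger\Gamma$. Here $\Gamma$ is a scalar, antisymmetric or traceless symmetric matrix for $S=0,1,2$. In $\mathbf a_1+\mathbf a_2$ the spins $\mathbf L_j,\mathbf R_j$ form a singlet. In $\mathbf a_1-\mathbf a_2$ they form a triplet and the outer spins form a singlet. Therefore

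$$
V=\frac\lambda2\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad \lambda=-2,\,-1,\,1\quad\text{for }S=0,1,2.\tag{5}
$$

The determinants of $h-1$ in the sectors (3), (4) and (5) are $-x^2(4-3x)$, $2+\frac x2-x^2$ and $2+\frac32\lambda x$. Thus, for $0<x<\frac23$, one triplet lies below $1$ and all other levels of $h$ lie above $1$. We call this the *vertical triplet*. By Eq. (3), its energy is $1-\delta$, where $\delta$ is the positive root (unique for $x<\frac43$) of

$$
\delta\Big(1+\delta-\frac x2-\kappa x^2\Big)=x^2,\qquad \kappa=\frac{3\mu-2x}{2\mu(2\mu-3x)},\quad\mu=2+\delta .\tag{6}
$$

Equation (6) agrees with the numerical gap $0.32309$ at $x=0.81900$ reported in Ref. [10]. The normalized state is

$$
\phi=\frac{\mathbf e+c_1\mathbf p+c_2\mathbf q+c_3\mathbf r}{\sqrt Z},\quad c_1=-\frac\delta{2x},\quad c_2=\frac{\delta\kappa}3,\quad c_3=-\frac{x\delta}{3\mu(2\mu-3x)},\tag{7}
$$

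with $Z=1+4c_1^2+12c_2^2+15c_3^2$. The *horizontal triplet* $2\mathbf e\cdot\mathbf R_j\Omega=-2\mathbf e\cdot\mathbf L_{j+1}\Omega$ has energy exactly $1$.

Longer runs are bounded by a cluster decomposition, as in Ref. [9] but with six spins instead of four. Write $H_0=\sum_jh_j^0$, with

$$
h_j^0=n_j+\tfrac12(n_{j-\frac12}+n_{j+\frac12})+xV_j .
$$

This operator is nonnegative for $n_j=0$ and equals $\frac12[1+h(2x)]$ for $n_j=1$.

We claim that $h(1)>0$ and $h(\frac85)>-1$. In sector (3), Gaussian elimination gives $h>1-\delta$ for any trial $\delta>0$ such that $2\mu>3x$ and the left side of Eq. (6) exceeds the right. For $(x,\delta)=(1,1)$ and $(\frac85,2)$ this reads $\frac{10}9>1$ and $\frac{66}{25}>\frac{64}{25}$. The lower odd singlet has energy

$$
\tfrac52-x-\sqrt{\tfrac14+x^2},\tag{8}
$$

which obeys both bounds. All remaining levels are at least $2-x$, so the claim holds.

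Since $h$ is affine in $x$, two consequences follow. First, $H_0\ge0$ for $x\le\frac45$. Second, each vertical triplet costs more than $\frac12$ for $x\le\frac12$. In that range the $3N$ vertical and $3N$ horizontal triplets are the only excitations with energy at most $1$.

Define the end $x_c$ of the dimer phase as the supremum of those $x$ for which $H_0\ge0$ for all large $N$. Then $\frac45\le x_c\le\frac78$; the upper bound uses a product of plaquette singlets as a trial state. For $x<x'<x_c$,

$$
H_0(x)=(1-x/x')\mathcal N+(x/x')H_0(x')\ge(1-x/x')\mathcal N .
$$

Hence only finitely many level branches, independent of $N$, lie below any fixed energy. Each is analytic in $x$ [15], and all except $\Omega$ and the two triplets start at energy at least $2$ when $x=0$.

We call $x$ *exceptional* if one of these other levels equals $1-\delta$ or $1$. By analyticity there are only finitely many exceptional values in each interval $(0,x_1]$ with $x_1<x_c$. There are none in $(0,\frac12]$.

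**Convergence in $D$.** Fix $x<x_c$ and take $N$ large. The constants $C$ below do not depend on $N$ or $k$.

Call a set of dimers *closed* if, with every vertical dimer, it contains the two adjacent horizontal dimers. For closed $X$, let $\mathcal K_X$ be spanned by the configurations whose set of triplets has closure $X$. These spaces are orthogonal and $H_0$ preserves each of them. On $\mathcal K_X$ we have $H_0\ge\gamma|X|$, with $\gamma=(1-x/x')/3$. For $\psi=\sum_X\psi_X$ define

$$
\|\psi\|_*=\sum_X2^{|X|}\|\psi_X\|.
$$

Make the Hilbert space a commutative algebra: on each dimer, the singlet is the unit and the product of two triplets is zero. Let $\hat\psi$ denote multiplication by $\psi$. On one dimer the multiplication map has norm $\sqrt2$, so

$$
\psi_X\psi'_{X'}\in\mathcal K_{X\cup X'},\qquad\|\psi_X\psi'_{X'}\|\le2^{|X\cap X'|/2}\|\psi_X\|\,\|\psi'_{X'}\| .
$$

The weights absorb the overlap factor, which gives $\|\psi\psi'\|_*\le\|\psi\|_*\|\psi'\|_*$. An operator $A$ on one block changes $X$ only within that block, so $\|A\psi\|_*\le64\|A\|\,\|\psi\|_*$. Let $\psi^{(j)}$ be the sum of the $\psi_X$ for which $X$ meets block $j$. Each dimer belongs to at most two blocks, so

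$$
\sum_j\|\psi^{(j)}\|_*\le\frac2\gamma\|H_0\psi\|_* .\tag{9}
$$

We seek an eigenvector $e^{\hat u}\Omega$, with $u\perp\Omega$ translation invariant and of zero magnetization. Put $h_j=h^0_j+dW_j$. Since $\hat u-\hat u^{(j)}$ commutes with $h_j$,

$$
\bar h_j\equiv e^{-\hat u}h_je^{\hat u}=e^{-\hat u^{(j)}}h_je^{\hat u^{(j)}} .
$$

Let $Q$ project out $\Omega$. The equation $\sum_j\bar h_j\Omega=E\Omega$ becomes

$$
u=-H_0^{-1}Q\sum_j\eta_j,\qquad \eta_j=\bar h_j\Omega-h_j^0u^{(j)},\qquad E=\sum_j\langle\Omega|\eta_j\rangle .
$$

Because $h_j^0\Omega=0$, the exponential series gives $\|\eta_j\|_*\le C(|d|+\|u^{(j)}\|_*^2)$ for $\|u^{(j)}\|_*\le1$. The corresponding Lipschitz constant is $C(|d|+\|u^{(j)}\|_*)$.

Measure $u$ by $\|H_0u\|_*/N$. By Eq. (9) and translation invariance, this norm controls every $\|u^{(j)}\|_*$. The map is therefore a contraction on a ball of radius $C|d|$, for complex $d$ in a disc independent of $N$. Its fixed point and $E/N$ are analytic and uniformly bounded in that disc.

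Now let $\bar H=e^{-\hat u}He^{\hat u}-E$. Since $\bar H\Omega=0$,

$$
\bar H\psi=[\bar H,\hat\psi]\Omega=\sum_j[\bar h_j,\hat\psi^{(j)}]\Omega .
$$

The same identity holds for $H_0$ with $h_j^0$. The operator norm of $\bar h_j-h_j^0$ with respect to $\|\cdot\|_*$ is $O(d)$, so Eq. (9) yields

$$
\|(\bar H-H_0)\psi\|_*\le C|d|\,\|H_0\psi\|_* .\tag{10}
$$

As $H_0$ is Hermitian on each $\mathcal K_X$, the norm of $H_0(H_0-z)^{-1}$ is the maximum of $\varepsilon/|\varepsilon-z|$ over the levels $\varepsilon$ of $H_0$. The Neumann series for $(\bar H-z)^{-1}$ thus converges outside the discs $|z-\varepsilon|\le C|d|\varepsilon$. Spectral projections on contours that avoid these discs keep their rank.

For small real $d$, it follows that $E$ is the nondegenerate ground-state energy. If $x>0$ is not exceptional, $1-\delta$ and $1$ are simple isolated levels in each sector $(k,M)$ with $|M|\le1$. They continue to bounded, even, analytic functions $\omega(d)$ on a disc independent of $N$ and $k$. By Cauchy's estimate, second-order perturbation theory gives $E/N$ and $\omega$ with uniform errors $O(d^4)$.

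**Ground state.** The vector $W_j\Omega=-\frac i2\hat z\times\mathbf a_1$ is the first normalized basis vector of sector (5) with $S=1$. There $h$ has diagonal entries $2-\frac x2$ and $3-\frac x2$, and off-diagonal entry $\frac x2$. Inverting this matrix gives

$$
\boxed{\ \frac{E_g}{NJ}=-\frac32-g\,d^2+O(d^4),\qquad g=\frac{6-x}{12-5x}.\ }\tag{11}
$$

**Horizontal triplets.** Blocks that do not contain the triplet contribute as in the ground state. In a Bloch state, block $j$ sees the combination $\cos\frac k2\,(\boldsymbol\tau-\boldsymbol\sigma)\cdot\mathbf e+i\sin\frac k2\,(\boldsymbol\tau+\boldsymbol\sigma)\cdot\mathbf e$. We therefore need

$$
G^\pm_M=\tfrac12\langle\psi_\pm|(h-1)^{-1}|\psi_\pm\rangle,\qquad\psi_\pm=W_j(\boldsymbol\tau\pm\boldsymbol\sigma)\cdot\mathbf e .
$$

Put $\mathbf v(\mathbf e)=\mathbf e-\frac14\mathbf p-\frac14\mathbf q$, and take $\mathbf e'=\hat z$ in $\mathbf f_{1,2}$. Equation (2) gives

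$$
\begin{aligned}
\psi_+&=\tfrac12\big(\mathbf e\hat z^T-\mathbf e\cdot\hat z\big)(\mathbf a_1+\mathbf a_2),\\
\psi_-&=\tfrac12\hat z\times(2\mathbf e+\mathbf e\times\mathbf a_0-Y\mathbf e)=\mathbf v(\hat z\times\mathbf e)-\tfrac13(\mathbf e\cdot\hat z)\mathbf a_0+\tfrac12(\mathbf f_1+\mathbf f_2).
\end{aligned}\tag{12}
$$

The $S=0,1,2$ parts of $\frac12\|\psi_+\|^2$ are $(\frac23,0,\frac13)$ for $M=0$ and $(0,\frac14,\frac14)$ for $M=\pm1$. For $\psi_-$ they are $(\frac13,0,\frac23)$ and $(0,1,\frac12)$.

By Eqs. (5) and (4), the normalized expectation of $(h-1)^{-1}$ is $\theta(\lambda x)$ in $\Gamma(\mathbf a_1+\mathbf a_2)$ and $\chi$ in $\mathbf f_1+\mathbf f_2$, where

$$
\theta(y)=\frac{3+2y}{4+3y},\qquad\chi=\frac{5+4x}{8+2x-4x^2}.
$$

From Eq. (3) one verifies that

$$
(h-1)^{-1}\mathbf v=-\frac{\mathbf e}{x^2}+\frac{\mathbf p}{2x}+\frac{(3-x)(3\mathbf e-\mathbf q)+x\mathbf r}{12-9x}.\tag{13}
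$$

Collecting these terms, we obtain

$$
\boxed{\ \omega^{\rm hor}_M(k)=1+2d^2\Big[g-G_M^+\sin^2\frac k2-G_M^-\cos^2\frac k2\Big]+O(d^4),\ }\tag{14}
$$

$$
\begin{aligned}
G_0^+&=\tfrac23\theta(-2x)+\tfrac13\theta(x),&G_0^-&=\frac1{3(1-x)}+\frac23\chi,\\
G_{\pm1}^+&=\tfrac14\theta(-x)+\tfrac14\theta(x),&G_{\pm1}^-&=-\frac1{2x^2}-\frac1{4x}+\frac{3-x}{4-3x}+\frac12\chi .
\end{aligned}
$$

**Vertical triplets.** The state $W_j\phi_j$ is an odd scalar, so it is a combination of components of $\mathbf a_1$ and $\mathbf a_2$. Passing from $\mathbf a_1$ to $\mathbf a_2$ reverses the sign of the part in which $\mathbf L_j,\mathbf R_j$ form a triplet. The operator $W_j$ maps that part to $V=0$ and the other part to $V=-1$. The counterpart of $\mathbf v$ for $\mathbf a_2$ is therefore $-(1+2V)\mathbf v=-\frac14\mathbf p+\frac1{12}\mathbf q+\frac13\mathbf r$. Taking overlaps with Eq. (7),

$$
W_j\phi_j=-\tfrac i2(t\,\mathbf a_1+t'\mathbf a_2)\cdot(\mathbf e\times\hat z),\qquad t=\frac{1-c_1-3c_2}{\sqrt Z},\quad t'=\frac{-c_1+c_2+5c_3}{\sqrt Z}.
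$$

The two terms have energies $1$ and $2$.

For $|i-j|\ge2$, $W_i$ contributes as in the ground state. It causes no hopping, because $W_i\Omega$ is odd and $\phi_i$ is even.

Finally, $W_{j\pm1}$ creates a run of length two. Let $h^{(2)}$ be $H_0$ on blocks 1 and 2 with both vertical dimers in a triplet; it is a $576\times576$ matrix. Put $s=W_2\phi_1$, and let $\mathcal I$ exchange the two blocks, so that $W_1\phi_2=-\mathcal Is$. Define

$$
K_M=\langle s|(h^{(2)}-1+\delta)^{-1}|s\rangle,\qquad K_M'=\langle\mathcal Is|(h^{(2)}-1+\delta)^{-1}|s\rangle .\tag{15}
$$

These are algebraic functions of $x$, independent of $N$ and $k$. Adding all contributions gives

$$
\boxed{\ \omega_M^{\rm ver}(k)=1-\delta+d^2\Big[3g-2K_M+2K_M'\cos k-|M|\Big(\frac{t^2}{\delta}\cos^2\frac k2+\frac{t'^2}{2(1+\delta)}\Big)\Big]+O(d^4).\ }\tag{16}
$$

To expand Eq. (15), put $\boldsymbol\rho=2\mathbf R_2$ and write states as tensors in the two vertical polarizations. The operator $2\mathbf L_2$ acts as right multiplication by $-\boldsymbol\tau$. The mirror transposes the tensor and sends $\boldsymbol\sigma\leftrightarrow\boldsymbol\rho$, $\boldsymbol\tau\to-\boldsymbol\tau$ in each monomial. Define

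$$
s_e=\mathbf e\otimes\tfrac12\hat z\times(\boldsymbol\tau+\boldsymbol\rho),\qquad U=\mathbf e\otimes\tfrac i2\hat z\times(\boldsymbol\rho\times\boldsymbol\tau),
$$

and define $s_p,s_q$ by replacing $\mathbf e$ in $s_e$ with $\mathbf p,\mathbf q$. Then $Vs_e=\frac12(s_p-s_e+U)$. Up to $O(x^3)$ we have $\delta=x^2$, $Z=1+x^2$ and

$$
\sqrt Z\,s=s_e-\tfrac x2s_p+x^2\big(\tfrac18s_q-\tfrac14s_p\big).
$$

Let $(a,b)$ mean $\langle a|b\rangle$ for $K_M$ and $\langle\mathcal Ia|b\rangle$ for $K'_M$. Put $\Lambda=(\mathcal N-1)^{-1}$ and $\beta=\frac14(s_e-U-3s_p)$. Expanding the resolvent shows that $ZK_M$ and $ZK'_M$ equal

$$
\tfrac12(s_e,s_e)+\tfrac x8\,(s_e,\,s_e-5s_p)+x^2\Big[\tfrac18(s_e,\,s_q-2s_p-2s_e)+(\beta,\Lambda\beta)\Big]+O(x^3).
$$

We have $(s_e,U)=0$ in every case. The part of $s_p$ of degree at most one has components

$$
\tfrac12\big[-i(\delta_{ab}\,\mathbf e\cdot\hat z-\hat z_ae_b)+((\hat a\times\mathbf e)\times(\hat b\times\hat z))\cdot\boldsymbol\tau\big],
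$$

where $\hat a,\hat b$ are Cartesian unit vectors. The other overlaps are as follows.

| | $(s_e,s_e)$ | $(U,U)$ | $(s_e,s_p)$ | $(s_e,s_q)$ | $(U,s_p)$ | $(s_p,s_p)$ in degrees 0, 1, 2 |
|---|---|---|---|---|---|---|
| $K_0$ | 1 | 1 | 0 | 0 | 0 | 1/2, 1/2, 3 |
| $K_{\pm1}$ | 1 | 1 | 0 | 0 | 0 | 1/4, 3/4, 3 |
| $K_0'$ | 0 | 0 | 0 | 0 | 0 | 1/2, 1/2, −1 |
| $K_{\pm1}'$ | −1/4 | 0 | 1/4 | 3/4 | −1/4 | 0, −1/4, 0 |

Hence, up to $O(x^3)$,

$$
K_0-g=K_0'=\frac{15x^2}{64},\qquad K_{\pm1}-g=\frac{21x^2}{128},\qquad K'_{\pm1}=-\frac{2+3x-x^2}{16}.\tag{17}
$$

In particular, the vertical $M=0$ branch, which is flat at third order, does disperse:

$$
\omega_0^{\rm ver}(k)=1-\delta+d^2\Big[g-\frac{15}{16}x^2\sin^2\frac k2+O(x^3)\Big]+O(d^4).\tag{18}
$$

**The $M=\pm1$ branches at small $J'$.** As $x\to0$ the two triplets become degenerate, and the term $t^2/\delta$ diverges. A $2\times2$ matrix covers this regime too. Let $w_v$ and $w_h$ be the $M=\pm1$ coefficients of $d^2$ in Eqs. (16) and (14), with $(t^2/\delta)\cos^2\frac k2$ added to the first and subtracted from the second. We show that, uniformly for $0\le x\le\frac12$, the two energies are the eigenvalues of

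$$
A(k)=\begin{pmatrix}1-\delta+d^2w_v&d(t+d^2\nu)\cos\frac k2\\ d(t+d^2\nu)\cos\frac k2&1+d^2w_h\end{pmatrix},\qquad\nu=\frac{4\cos k-7}{16},\tag{19}
$$

with an error $O(d^4+x|d|^3)$.

On this interval Eq. (10) is uniform, and one contour separates both triplets from all other levels. Let $\Pi(d)$ be the corresponding spectral projection of $\bar H$ in the sector $(k,M)$, and put $\Pi=\Pi(0)$. The exact energies are the eigenvalues of

$$
B=\Pi\bar H\Pi(d)\Pi\,[\Pi\,\Pi(d)\Pi]^{-1}.
$$

In the basis of the two Bloch states, $B$ is analytic in $d$ and uniformly bounded. By $\mathcal C$, its diagonal is even in $d$ and its off-diagonal is odd.

Solving for $u$ order by order shows that each Taylor coefficient of $B$ involves a bounded number of neighboring blocks. It is thus a finite hopping sum, analytic in $x$ and independent of $N$ for large $N$. By $\mathcal{CI}$, the off-diagonal coefficients are combinations of $\cos(m+\frac12)k$, and hence are divisible by $\cos\frac k2$.

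The first-order term of $B$ is $\Pi W\Pi+[B(0),\Xi]$, where $\Xi=\Pi\,\partial_d\hat u|_{d=0}\Pi$ maps the horizontal state to the vertical one. Conjugation by $1+d\,\Xi$ removes the commutator. With a suitable relative phase of the basis, the first-order off-diagonal coefficients are then $t\cos\frac k2$. Here $t>0$, since $-c_1-3c_2=\delta(\frac1{2x}-\kappa)\ge0$. A diagonal conjugation $1+O(d^2)$ now makes the two $d^3$ coefficients equal.

Up to $O(d^4)$ we reach the form (19), with some $\nu(x,k)=\nu(0,k)+O(x)$. Its diagonal is fixed by Eqs. (14) and (16) for $x>0$, and by continuity at $x=0$. Since $A$ is Hermitian, the error in its eigenvalues is of the same order as the error in its entries.

It remains to find $\nu(0,k)$. At $x=0$ the third-order effective Hamiltonian is [16]

$$
\Pi W\Lambda W\Lambda W\Pi-\tfrac12\{\Pi W\Lambda^2W\Pi,\ \Pi W\Pi\},
$$

with $\Lambda=0$ on $\mathcal N=1$. We apply it to the triplet $\hat y$ on dimer 1, for which $W_1\hat y=\frac12(\tau^x-\sigma^x)$.

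By Eq. (12), one block contributes $\frac7{16}$ to $\Pi W\Lambda^2W\Pi$ on $\tau^x-\sigma^x$ and $\frac5{16}$ on $\tau^x+\sigma^x$. It contributes $\frac14$ on a triplet outside the block, and distant blocks cancel between the two terms. The terms cubic in $W_1$ give $-\frac7{64}(\tau^x-\sigma^x)$.

The terms with one $W_1$ and two $W_2$ come from $W_1\Lambda W_2\Lambda W_2$, $W_2\Lambda W_1\Lambda W_2$ and the anticommutator. In this order they give

$$
\frac{\rho^x}{16}+\frac{4\tau^x-4\sigma^x+\rho^x}{32}-\frac{11\tau^x-8\sigma^x+2\rho^x}{64}=\frac{4\rho^x-3\tau^x}{64}.
$$

Adding the mirror terms from block 0, the hopping amplitudes are $-\frac5{32}$ at distance $\frac12$ and $\frac1{16}$ at distance $\frac32$. Their Fourier sum is $\nu\cos\frac k2$, which proves Eq. (19).

**Comparison with the third-order theory.** For small $x$,

$$
\delta=x^2+\tfrac12x^3+O(x^4),\qquad t=1+\tfrac12x-\tfrac58x^2+O(x^3),
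$$

$$
w_v=\frac{4+x-(2+3x)\cos k}8+O(x^2),\qquad w_h=\frac{5x-(2-3x)\cos k}8+O(x^2).
$$

Our formulas thus contain every term of total order three in $x$ and $d$. Equations (11) and (18) reproduce the corresponding results of Ref. [11]. Equation (14), however, gives

$$
\omega_0^{\rm hor}=1-\tfrac12d^2-\big(\tfrac38+\tfrac12\cos k\big)xd^2+\cdots,
$$

so the coefficient of $\cos k$ is half of that stated there.

The $M=\pm1$ matrix of Ref. [11] should be replaced by Eq. (19). Its off-diagonal element mixes terms odd and even in $D$, contrary to the symmetry $\mathcal C$. Also, at $x=0$ and $k=\pi$ it gives the horizontal level as $1$ through order $d^2$, whereas the correct value is $1+d^2/4$.

**Curvature under strong frustration.** By Eq. (14), the width of a horizontal band is $|b_M|d^2+O(d^4)$, with $b_M=2(G^+_M-G^-_M)$. For small $x$ we have $b_0\simeq-x$ and $b_{\pm1}\simeq x^{-2}$, which is the ordering found in Ref. [11].

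At $x=\frac23$ the singlet (8) crosses the horizontal triplet. Since $M$ is conserved, only the $M=0$ branch can couple to it, and this produces the pole of $\theta(-2x)$ in $b_0$. It is a solvable counterpart of the hybridization discussed in Ref. [8]. Three elementary estimates show that the ordering is reversed over a whole interval.

- On $[0.65,0.8]$, $b_{\pm1}$ decreases from about $0.62$ to $-0.93$. Its only increasing term, $\frac12\theta(-x)$, has slope below $\frac15$, while $x^{-2}$ has slope below $-3$.
- On $[0.65,\frac23)$, we have $\theta(-2x)\ge4$, $\theta(x)>0.7$, $3(1-x)>1$ and $\chi<1.02$. Hence $b_0>2.4$.
- On $(\frac23,0.8]$, we have $\theta(-2x)\le\frac14$, $\theta(x)<\frac34$, $3(1-x)<1$ and $\chi>1$. Hence $b_0<-2.5$.

Therefore, for all but finitely many $J'/J$ in $[0.65,0.8]$ and for sufficiently small $D\neq0$, the horizontal $M=0$ band is more than twice as wide as the horizontal $M=\pm1$ bands.

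## 4. Summary

We obtained the ground-state energy and all six triplet dispersions of the orthogonal-dimer chain to order $D^2$, without expanding in $J'/J$, and proved that the remainders are uniform in the system size. The dispersions hold throughout the dimer phase except at isolated level crossings, none of which lies in $0<J'/J\le\frac12$. A resonance with a singlet bound state at $J'/J=\frac23$ reverses the weak-coupling ordering of the horizontal bandwidths.

The $D^2$ coefficients of the ground-state energy and of the horizontal branches are explicit rational functions. The vertical branches involve the ten-spin matrix elements (15), which are exact but which we have evaluated only through $(J'/J)^2$. We have not computed a numerical value for the radius of convergence in $D$.

## References

1. H. Kageyama et al., Phys. Rev. Lett. **82**, 3168 (1999).
2. B. S. Shastry and B. Sutherland, Physica **108B**, 1069 (1981).
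3. S. Miyahara and K. Ueda, Phys. Rev. Lett. **82**, 3701 (1999).
4. O. Cépas et al., Phys. Rev. Lett. **87**, 167205 (2001).
5. Y. F. Cheng, O. Cépas, P. W. Leung and T. Ziman, Phys. Rev. B **75**, 144422 (2007).
6. J. Romhányi, K. Totsuka and K. Penc, Phys. Rev. B **83**, 024413 (2011).
7. *Numerical block diagonalization and linked-cluster expansion for deriving effective Hamiltonians: applications to spin excitations*, arXiv:2505.11167.
8. P. A. McClarty et al., Nature Phys. **13**, 736 (2017).
9. N. B. Ivanov and J. Richter, Phys. Lett. A **232**, 308 (1997); J. Richter, N. B. Ivanov and J. Schulenburg, J. Phys.: Condens. Matter **10**, 3635 (1998).
10. A. Koga, K. Okunishi and N. Kawakami, Phys. Rev. B **62**, 5558 (2000).
11. K. Sasaoka and C. Ishii, arXiv:cond-mat/0410046.
12. J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).
13. N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).
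14. D. A. Yarotsky, arXiv:math-ph/0411042.
15. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chapter II.
16. M. Takahashi, J. Phys. C **10**, 1289 (1977).
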